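\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\fix}{\mathrm{Fix}}

\title[Lipschitz embeddings and local compactness]
{The Lipschitz Bebutov--Kakutani Embedding Theorem and Local Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected group whose topology is given by a complete separable right-invariant metric.
We prove that $G$ is locally compact if and only if every compact metrizable $G$-space whose fixed point set embeds in $[0,1]$
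admits an equivariant embedding into the space of one-Lipschitz functions from $G$ to $[0,1]$.
This answers a question of Gutman, Huo and Ouyang.
For disconnected locally compact groups we show that every obstruction to such an embedding lies in the set of points fixed by the identity component.
\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{The Bebutov--Kakutani theorem and its Lipschitz refinements}

This paper asks for which groups the Bebutov--Kakutani embedding theorem has a Lipschitz refinement.
We begin with the known results. The new ones are stated in \S\ref{subsection: main results}.

Let $G$ be a topological group with identity $e$, and let $I=[0,1]$.
By a \textbf{$G$-space} we always mean a compact metrizable space $X$ with a continuous action of $G$.
For a subgroup $H\subset G$, we write $\fix(X,H)$ for the set of points fixed by all elements of $H$.
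Let $C(G,I)$ be the space of continuous maps $G\to I$, with the compact-open topology and the shift
\[ (\sigma^g\varphi)(h)=\varphi(hg) \quad (g,h\in G). \]
We say that $X$ \textbf{equivariantly embeds} in an invariant subset of $C(G,I)$ if some continuous injection of $X$ into this subset commutes with the actions.
Only the constant functions are fixed by the shift, so this forces $\fix(X,G)$ to be homeomorphic to a subset of $I$.

Bebutov \cite{Bebutov} and Kakutani \cite{Kakutani} discovered that for $G=\mathbb{R}$ there is no other obstruction.
Their result was extended to other groups by Chen \cite{Chen} and Jaworski \cite{Jaworski}; see also \cite[Chapter 13]{Auslander}.

\begin{theorem}[Bebutov, Kakutani, Jaworski, Chen] \label{theorem: classical}
Let $G$ be a connected locally compact group.
A $G$-space $X$ equivariantly embeds in $C(G,I)$ if and only if $\fix(X,G)$ topologically embeds in $I$.
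\end{theorem}

One would prefer a compact target. From now on we assume that $G$ carries a right-invariant metric $d$ compatible with its topology. For $c>0$ set
\[ \lip_c(G,I)=\{\varphi\colon G\to I \mid |\varphi(g)-\varphi(h)|\leq c\, d(g,h) \ (\forall g,h\in G)\}. \]
This is a compact invariant subset of $C(G,I)$, on which the topology is that of pointwise convergence and the shift is a continuous action.
It is metrizable if $G$ is separable.

Gutman, Jin and Tsukamoto \cite{GJT} showed that $C(\mathbb{R},I)$ can be replaced by $\lip_1(\mathbb{R},I)$.
The same was proved for weakly locally free $\mathbb{R}^n$-actions by Gutman and Huo \cite{GH}, and for all $\mathbb{R}^n$-actions by Gutman, Huo and Tsukamoto \cite{GHT}.
The latter paper asked about connected Lie groups, and that case was recently settled in \cite{GHO}.

\begin{theorem}[Gutman--Huo--Ouyang 2026] \label{theorem: Lie}
Let $G$ be a connected Lie group.
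A $G$-space $X$ equivariantly embeds in $\lip_1(G,I)$ if and only if $\fix(X,G)$ topologically embeds in $I$.
\end{theorem}

Their proof builds an injective smoothing operator out of the heat flow of $G$, and applies it to an embedding into the continuous functions.
They leave the following question open \cite[Problem 1.3]{GHO}.

\begin{problem} \label{problem: GHO}
Does Theorem \ref{theorem: Lie} hold for every connected, second countable, locally compact group with a proper right-invariant metric?
\end{problem}

\subsection{Main results} \label{subsection: main results}

Let $G_0$ be the identity component of $G$. The set $\fix(X,G_0)$ is closed and $G$-invariant, and $G/G_0$ acts on it.
Our first result needs neither connectedness of $G$ nor properness of $d$.

\begin{theorem}[Main theorem] \label{theorem: main}
Let $G$ be a locally compact group with any compatible right-invariant metric. For a $G$-space $X$ the following are equivalent.
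\begin{enumerate}
\item $X$ equivariantly embeds in $\lip_1(G,I)$.
\item $X$ equivariantly embeds in $C(G,I)$.
\item The $G/G_0$-space $\fix(X,G_0)$ equivariantly embeds in $C(G/G_0,I)$.
\end{enumerate}
In particular, if $G$ is connected, these conditions hold if and only if $\fix(X,G)$ topologically embeds in $I$.
\end{theorem}

So Problem \ref{problem: GHO} has an affirmative answer.
For disconnected groups the set $\fix(X,G)$ alone does not decide embeddability \cite[Remark 1.2]{GHO}.
If $G/G_0$ is discrete, then (3) is the embedding problem for cubical shifts, where mean dimension \cite{LW} is an obstruction.
The theorem says that such obstructions cannot come from outside $\fix(X,G_0)$.
For instance, $X$ always embeds if $G_0$ has no fixed point.

We also prove that embeddings are generic.

\begin{theorem} \label{theorem: generic}
Let $G$ be locally compact, let $X$ be a $G$-space, and let $\Phi_0\colon X\to\lip_c(G,I)$ be an equivariant continuous map with $c<1$.
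Let $\mathcal{C}$ be the space of equivariant continuous maps $\Phi\colon X\to\lip_1(G,I)$ that coincide with $\Phi_0$ on $\fix(X,G_0)$, with the uniform metric.
Then the maps $\Phi\in\mathcal{C}$ satisfying
\begin{equation} \label{eq: generic property}
 \Phi(x)\neq\Phi(y) \quad \text{whenever } x\neq y \text{ and } x\notin\fix(X,G_0)
\end{equation}
form a dense $G_\delta$ subset of $\mathcal{C}$.
\end{theorem}

When $G$ is connected and $d$ is proper, every embedding $\fix(X,G)\to I$ extends to such a $\Phi_0$ (Remark \ref{remark: proper}).
Thus Theorem \ref{theorem: generic} contains the density statement obtained for $\mathbb{R}^n$ in \cite{GHT}.

The definition of $\lip_1(G,I)$ does not use local compactness, so one may hope to go further, for example to Banach spaces.
This turns out to be impossible.
Following Malicki \cite{Malicki}, a Polish group is called \textbf{strongly non-locally compact} if no nonempty open set can be covered by finitely many two-sided translates of every nonempty open set.

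\begin{theorem} \label{theorem: failure}
Let $G$ be a Polish group. Assume either that $d$ is complete and $G$ is not locally compact, or that $G$ is strongly non-locally compact.
Then for every $G$-space $Y$ there is a compatible right-invariant metric $d'$ on $G$ with the following property.
If $X$ is the $G$-space of maps $G\to I$ that are one-Lipschitz for $d'$, then every equivariant continuous map $X\to Y$ is constant.
\end{theorem}

The first assumption holds for every abelian Polish group that is not locally compact.
The second holds for the unitary group of $\ell^2$ and for the isometry group of the Urysohn space \cite{Malicki}.

A compatible right-invariant metric on a locally compact group is always complete.
So the next statement includes the second countable locally compact groups, and it characterizes them.

\begin{corollary} \label{cor: dichotomy}
Suppose that $(G,d)$ is complete and separable. The following are equivalent.
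\begin{enumerate}
\item $G$ is locally compact.
\item Every $G$-space that equivariantly embeds in $C(G,I)$ also does so in $\lip_1(G,I)$.
\item Some $G$-space contains an equivariant copy of every $G$-space.
\end{enumerate}
If $G$ is connected, they are also equivalent to:
\begin{enumerate}
\item[(4)] Every $G$-space $X$ for which $\fix(X,G)$ topologically embeds in $I$ equivariantly embeds in $\lip_1(G,I)$.
\end{enumerate}
\end{corollary}

The implication (1)$\Rightarrow$(3) is not new; compare \cite{JZ}.
Completeness cannot be omitted from (3)$\Rightarrow$(1), as a totally disconnected example shows (Remark \ref{remark: example}).
For connected groups we do not know whether it is needed.

\begin{problem}[Open problem]
Does (4) imply (1) for every connected Polish group, even if $d$ is not complete?
\end{problem}

A counterexample would have to violate the covering condition $(*)$ of \S\ref{section: failure}.

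\subsection{Strategy of the proof} \label{subsection: strategy}

Write $|g|=d(g,e)$ and $B_r=\{g\in G\mid |g|\leq r\}$. Then $d(g,h)=|gh^{-1}|$, $|g^{-1}|=|g|$ and $|gh|\leq|g|+|h|$.
Let $X$ be a $G$-space and set $Z=\fix(X,G_0)$. For a continuous $f\colon X\to\mathbb{R}$ define
\[ L(f)=\inf\{c\geq0\mid |f(gx)-f(x)|\leq c|g| \ (\forall g\in G,\ x\in X)\}\in[0,\infty]. \]
The equivariant continuous maps $X\to C(G,I)$ are exactly the maps
\[ \Phi_f(x)(g)=f(gx), \quad f\in C(X,I), \]
and $\Phi_f$ takes values in $\lip_c(G,I)$ if and only if $L(f)\leq c$.
If $\Phi_0=\Phi_{f_0}$, the space in Theorem \ref{theorem: generic} is therefore identified with
\[ \mathcal{C}=\{f\in C(X,I)\mid L(f)\leq1,\ f|_Z=f_0|_Z\}. \]
This set is convex, contains $f_0$, and is complete in the uniform norm.
For a compact set $W\subset X\times X$ let
\[ \mathcal{C}(W)=\{f\in\mathcal{C}\mid \Phi_f(x)\neq\Phi_f(y)\ (\forall (x,y)\in W)\}. \]
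If $f\in\mathcal{C}(W)$, compactness gives $g_1,\dots,g_m\in G$ such that $\max_i|f(g_ix)-f(g_iy)|$ has a positive lower bound on $W$.
Hence $\mathcal{C}(W)$ is open in $\mathcal{C}$. Finally, put
\[ \Omega=\{(x,y)\in X\times X\mid x\neq y,\ x\notin Z\}. \]

As in \cite{GJT,GHT}, we use the Baire category theorem. The argument rests on two propositions, both for locally compact $G$.

\begin{proposition} \label{prop: dense}
Assume $L(f_0)<1$. Every point of $\Omega$ has a compact neighborhood $W\subset\Omega$ for which $\mathcal{C}(W)$ is dense in $\mathcal{C}$.
\end{proposition}

\begin{proposition} \label{prop: initial map}
If $Z$ equivariantly embeds in $C(G/G_0,I)$, then there is $f_0\in C(X,I)$ such that $L(f_0)\leq\frac12$ and $\Phi_{f_0}$ is injective on $Z$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{theorem: generic} and \ref{theorem: main}, assuming Propositions \ref{prop: dense} and \ref{prop: initial map}]
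Since $\Omega$ is second countable, it is a union of countably many sets $W_j$ given by Proposition \ref{prop: dense}.
The maps satisfying (\ref{eq: generic property}) form the set $\bigcap_j\mathcal{C}(W_j)$, which is a dense $G_\delta$ by Baire's theorem. This proves Theorem \ref{theorem: generic}.

In Theorem \ref{theorem: main}, (1)$\Rightarrow$(2) is trivial.
An equivariant map sends each point of $Z$ to a function that is constant on the cosets of $G_0$, which gives (2)$\Rightarrow$(3).
Assume (3). Take $f_0$ from Proposition \ref{prop: initial map}, and then $\Phi\in\mathcal{C}$ satisfying (\ref{eq: generic property}).
Two points with the same image under $\Phi$ are equal or both lie in $Z$. Since $\Phi=\Phi_{f_0}$ on $Z$, the map $\Phi$ is injective.
\end{proof}

Here is the idea behind Proposition \ref{prop: dense}.
The paper \cite{GHT} distinguishes orbits by local Lipschitz constants. We use second derivatives instead.
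We first make $f$ smooth along all one-parameter subgroups, with almost no increase of $L(f)$ (\S\ref{section: smoothing}).
Near a given point we then add a wave $N^{-3/2}\sin(N\beta)$, where $\beta$ is a function that increases along one such subgroup (\S\ref{section: perturbation}).
The wave changes $L(f)$ by $O(N^{-1/2})$, but its second derivative reaches the size $N^{1/2}$, so the smooth function $f$ cannot cancel it.
No local sections, stratification by stabilizers or heat kernels are needed, and Theorems \ref{theorem: classical} and \ref{theorem: Lie} are not used.

Theorem \ref{theorem: failure} is proved in \S\ref{section: failure}.
There a small ball of $G$ has enough room to move a large finite set away from itself.
A single small shift can then conceal a small change of a function, and by repeating this we connect any two functions at negligible cost.

\section{Smoothing along the identity component} \label{section: smoothing}

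In this section and the next, $G$ is locally compact and $X$ is a $G$-space.
We use three standard facts; see \cite{MZ} and \cite[Chapters 3 and 4]{HM}.
\begin{enumerate}
\item[(F1)] (van Dantzig) The compact open subgroups of $G/G_0$ form a neighborhood base at the identity.
\item[(F2)] (Gleason--Yamabe) Let $H\subset G$ be an open subgroup with $H/G_0$ compact. Every neighborhood of $e$ contains a compact normal subgroup $K$ of $H$ such that $H/K$ is a Lie group.
\item[(F3)] The one-parameter subgroups of $G$, that is, the continuous homomorphisms $\mathbb{R}\to G$, generate a dense subgroup of $G_0$.
\end{enumerate}

\subsection{Preliminaries on Lipschitz functions}

The function $L$ is subadditive and homogeneous. It satisfies $L(f_1f_2)\leq\|f_1\|_\infty L(f_2)+\|f_2\|_\infty L(f_1)$, and $L(\theta\circ f)\leq cL(f)$ if $\theta$ is $c$-Lipschitz.
The following regularization is a version of the McShane--Whitney formula.

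\begin{lemma} \label{lemma: inf-convolution}
Let $u\in C(X,I)$, and let $\ell>0$ be such that $B_{1/\ell}$ is compact. Set
\[ R_\ell u(x)=\inf_{g\in G}\left(u(gx)+\ell|g|\right). \]
Then $R_\ell u\in C(X,I)$, $L(R_\ell u)\leq\ell$, and
\begin{equation} \label{eq: inf-convolution}
 |R_\ell u(x)-u(x)|\leq\max_{g\in B_{1/\ell}}|u(gx)-u(x)| \quad (x\in X).
\end{equation}
In particular, $R_\ell u\to u$ uniformly as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Taking $g=e$ gives $0\leq R_\ell u\leq u\leq1$. So the infimum may be restricted to the compact set $B_{1/\ell}$.
This proves continuity and (\ref{eq: inf-convolution}).
The bound on $L$ follows from $R_\ell u(hx)=\inf_g\left(u(gx)+\ell|gh^{-1}|\right)$ and $\bigl||gh^{-1}|-|g|\bigr|\leq|h|$.
\end{proof}

\begin{remark} \label{remark: proper}
Suppose that $G$ is connected and $d$ is proper. Extend a given embedding $\fix(X,G)\to I$ to a function $u\in C(X,I)$.
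Then $f_0=R_{1/2}u$ is another extension, and $L(f_0)\leq\frac12$.
\end{remark}

The next lemma is what allows $d$ to be arbitrary.
It comes from taking powers of a small element, an argument that is also used in \cite{GHO} to compare $d$ with a Riemannian distance.

\begin{lemma} \label{lemma: representation}
Let $h\mapsto A_h$ be a continuous representation of an open subgroup $H\subset G$ on a finite-dimensional Euclidean space.
There is $a>0$ such that $B_a\subset H$ and
\[ \|A_h-1\|\leq\min\left\{\frac12,\frac{2|h|}{a}\right\} \quad (h\in B_a). \]
\end{lemma}

\begin{proof}
Choose $a$ so that $B_a\subset H$ and $\|A_h-1\|\leq\frac12$ on $B_a$.
Let $h\in B_a\setminus\{e\}$, $A=A_h$ and $m=\lfloor a/|h|\rfloor$. Then $m\geq a/(2|h|)$, and $\|A^j-1\|\leq\frac12$ for $0\leq j\leq m$.
The identity
\[ A^m-1=m(A-1)+(A-1)\sum_{j=0}^{m-1}(A^j-1) \]
gives $\frac12\geq\frac m2\|A-1\|$. Hence $\|A-1\|\leq1/m\leq2|h|/a$.
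\end{proof}

\subsection{Construction of smooth approximations}

Call a continuous function $f\colon X\to\mathbb{R}$ \textbf{smooth} if, for every one-parameter subgroup $\gamma$, the function $f(\gamma(t)x)$ has $t$-derivatives of all orders and they are continuous on $\mathbb{R}\times X$.
Smoothness is preserved by sums, products and composition with $C^\infty$ functions on $\mathbb{R}$.

Averaging over small group elements produces smooth functions.
The difficulty is that conjugation need not be Lipschitz for $d$, so the functions being averaged may have infinite $L$.
We get around this by moving the conjugation onto the kernel, as in Friedrichs' commutator lemma \cite{Friedrichs}.

\begin{proposition} \label{prop: smoothing}
Let $f\in C(X,I)$ with $L(f)<\infty$, and let $\varepsilon>0$. There is a smooth $f'\in C(X,I)$ such that
\[ \|f'-f\|_\infty<\varepsilon, \quad L(f')<L(f)+\varepsilon, \quad f'|_Z=f|_Z. \]
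\end{proposition}

\begin{proof}
By (F1) there is an open subgroup $H$ with $H/G_0$ compact. Fix $a_0>0$ with $B_{a_0}\subset H$.

\emph{Step 1: averaging over a compact subgroup.}
Let $\eta>0$. Take $K'\subset B_\eta$ as in (F2), and put $K=K'\cap G_0$. This is a compact normal subgroup of $H$.
Using its normalized Haar measure, set
\[ f_1(x)=\int_K f(kx)\,dk. \]
Then $f_1\in C(X,I)$ is $K$-invariant, $f_1|_Z=f|_Z$, and $\|f_1-f\|_\infty\leq\eta L(f)$.
For $h\in H$, conjugation by $h$ preserves the Haar measure of $K$. Thus $f_1(hx)=\int_K f(hkx)\,dk$ and $|f_1(hx)-f_1(x)|\leq L(f)|h|$.
For $h\notin H$ we have $|h|>a_0$ and $|f_1(hx)-f_1(x)|\leq L(f)|h|+2\eta L(f)$.
Therefore $L(f_1)\leq(1+2\eta/a_0)L(f)$. We fix $\eta$ so small that
\[ \|f_1-f\|_\infty<\varepsilon/2, \quad L(f_1)<L(f)+\varepsilon/2. \]

\emph{Step 2: averaging over a Lie group.}
Since $K'$ is compact, $\Lambda=G_0/K$ is isomorphic to the closed normal subgroup $G_0K'/K'$ of the Lie group $H/K'$.
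So $\Lambda$ is a connected Lie group. If it is trivial, $f_1$ is $G_0$-invariant and we take $f'=f_1$.
Otherwise, let $\mathfrak{l}$ be its Lie algebra, with a Euclidean norm.
The adjoint representation of $H/K'$ gives a continuous representation $h\mapsto A_h$ of $H$ on $\mathfrak{l}$ such that $h\exp(v)h^{-1}=\exp(A_hv)$ in $H/K$.
By the $K$-invariance of $f_1$, the expression $f_1(\lambda x)$ defines a continuous function of $(\lambda,x)\in(H/K)\times X$. Hence
\[ \omega(s):=\sup\{|f_1(\exp(v)x)-f_1(x)| \mid x\in X,\ \|v\|\leq s\}\to0 \quad (s\to0). \]

Choose a $C^\infty$ function $\kappa\geq0$ on $\mathfrak{l}$ with integral one and support in the unit ball. For $r>0$ define
\[ F_r(x)=\int_{\mathfrak{l}}\kappa(v)f_1(\exp(rv)x)\,dv. \]
Then $F_r\in C(X,I)$, $F_r|_Z=f|_Z$ and $\|F_r-f_1\|_\infty\leq\omega(r)$.

For small $r$, the map $v\mapsto\exp(rv)$ is a diffeomorphism near the unit ball.
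Then $F_r(x)=\int_\Lambda\theta(\lambda)f_1(\lambda x)\,d\lambda$ for some $\theta\in C_c^\infty(\Lambda)$, where $d\lambda$ is a right Haar measure.
A one-parameter subgroup $\gamma$ of $G$ lies in $G_0$, and its image $\bar\gamma$ in $\Lambda$ is a $C^\infty$ curve. We have
\[ F_r(\gamma(t)x)=\int_\Lambda\theta(\lambda\bar\gamma(-t))f_1(\lambda x)\,d\lambda. \]
Differentiation under the integral sign shows that $F_r$ is smooth.

\emph{Step 3: the Lipschitz constant.}
Take $a$ from Lemma \ref{lemma: representation}. Let $h\in B_a$ and $\kappa_h(w)=|\det A_h|\,\kappa(A_hw)$.
Since $\|A_h-1\|\leq\min\{\frac12,2|h|/a\}$, the function $\kappa_h$ has integral one, is supported in $\{\|w\|\leq2\}$, and satisfies
\[ \|\kappa_h-\kappa\|_{L^1}\leq C|h| \]
with $C$ independent of $h$ and $r$.
The substitution $v=A_hw$ gives $F_r(hx)=\int\kappa_h(w)f_1(h\exp(rw)x)\,dw$. As $\kappa_h-\kappa$ has integral zero,
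\begin{align*}
 F_r(hx)-F_r(x)={}&\int\kappa(w)\bigl(f_1(h\exp(rw)x)-f_1(\exp(rw)x)\bigr)\,dw\\
 &+\int(\kappa_h-\kappa)(w)\bigl(f_1(\exp(rA_hw)hx)-f_1(hx)\bigr)\,dw.
\end{align*}
The first integral is at most $L(f_1)|h|$ in absolute value.
In the second, $\|A_hw\|\leq3$ on the support of the integrand, so it is at most $C|h|\omega(3r)$ in absolute value.
For $h\notin B_a$ we simply use $|F_r(hx)-F_r(x)|\leq L(f_1)|h|+2\omega(r)$. Altogether,
\[ L(F_r)\leq L(f_1)+\max\{C\omega(3r),\,2\omega(r)/a\}. \]
So $f'=F_r$ has the required properties when $r$ is small.
\end{proof}

Together with Lemma \ref{lemma: inf-convolution}, this gives:

\begin{corollary} \label{cor: smooth functions are dense}
The smooth functions $f\in C(X,I)$ with $L(f)<\infty$ are uniformly dense in $C(X,I)$.
\end{corollary}

\section{Proofs of Propositions \ref{prop: dense} and \ref{prop: initial map}} \label{section: perturbation}

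\subsection{Perturbation by a fast wave}

\begin{proof}[Proof of Proposition \ref{prop: dense}]
Let $(p,q)\in\Omega$. By (F3), some one-parameter subgroup $\gamma$ moves $p$.
For smooth $f$ write $Df(x)=\frac{d}{dt}f(\gamma(t)x)|_{t=0}$.
Corollary \ref{cor: smooth functions are dense} provides a smooth $\beta$ with $L(\beta)<\infty$ such that $\beta(\gamma(t)p)$ is not constant in $t$.
Thus $D\beta(\gamma(t_0)p)\neq0$ for some $t_0$.
For the diagonal action on $X\times X$, the set $\Omega$ is invariant and $\mathcal{C}(gW)=\mathcal{C}(W)$.
We may therefore replace $(p,q)$ by $(\gamma(t_0)p,\gamma(t_0)q)$.
After multiplying $\beta$ by a real constant, we have $D\beta(p)=2$.

By Corollary \ref{cor: smooth functions are dense} again, there is a smooth function with finite $L$ that is greater than $\frac23$ at $p$ and less than $\frac13$ on $Z\cup\{q\}$.
Composing it with a $C^\infty$ cutoff, we obtain a smooth $\chi\colon X\to I$ with $L(\chi)<\infty$, and open sets $U\ni p$ and $V\supset Z\cup\{q\}$, such that $\chi=1$ on $U$ and $\chi=0$ on $V$.
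Shrink $U$ so that $D\beta>1$ on $U$.
Choose $\tau>0$ and compact neighborhoods $A$ of $p$ and $A'$ of $q$ with
\begin{equation} \label{eq: choice of neighborhoods}
 \gamma(t)A\subset U, \quad \gamma(t)A'\subset V \quad (0\leq t\leq\tau).
\end{equation}
Then $W=A\times A'$ is contained in $\Omega$. We show that $\mathcal{C}(W)$ is dense.

Let $f\in\mathcal{C}$. For small $s>0$, the function $(1-s)f+sf_0\in\mathcal{C}$ is close to $f$ and has $L<1$.
By Proposition \ref{prop: smoothing}, there is thus a smooth $f_1\in\mathcal{C}$ with $L(f_1)<1$, as close to $f$ as we wish.
To make room for the wave, put
\[ f_2=(1-\eta\chi)f_1+\tfrac12\eta\chi. \]
For small $\eta>0$ this is a smooth element of $\mathcal{C}$, close to $f_1$, with $L(f_2)<1$. Fix such an $\eta$, and for large $N$ define
\[ f_3=f_2+N^{-3/2}\chi\sin(N\beta). \]
If $N^{-3/2}\leq\eta/2$, then $f_3(x)$ is a convex combination of $f_1(x)$ and $\frac12+\eta^{-1}N^{-3/2}\sin(N\beta(x))$, so it lies in $I$.
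Moreover, $f_3=f_0$ on $Z$, and
\[ L(f_3)\leq L(f_2)+N^{-3/2}L(\chi)+N^{-1/2}L(\beta). \]
Hence $f_3\in\mathcal{C}$ for large $N$, and $f_3\to f_2$ uniformly as $N\to\infty$.

It remains to check that $f_3\in\mathcal{C}(W)$ for large $N$. Let
\[ M=\max\left\{\left|\tfrac{d^2}{dt^2}f_2(\gamma(t)x)\right| \,\middle|\, x\in X,\ 0\leq t\leq\tau\right\}. \]
This number does not depend on $N$. Take $N$ with $N\tau>2\pi$ and $N^{1/2}>2M$.
Suppose that $\Phi_{f_3}(x)=\Phi_{f_3}(y)$ for some $(x,y)\in W$, and set $b(t)=\beta(\gamma(t)x)$.
By (\ref{eq: choice of neighborhoods}), for $0\leq t\leq\tau$ we have $b'(t)>1$ and
\begin{equation} \label{eq: coincidence}
 N^{-3/2}\sin(Nb(t))=f_2(\gamma(t)y)-f_2(\gamma(t)x).
\end{equation}
Since $Nb$ increases by more than $2\pi$ on $[0,\tau]$, there is $t\in(0,\tau)$ with $\sin(Nb(t))=1$ and $\cos(Nb(t))=0$.
At this point the second derivative of the left-hand side of (\ref{eq: coincidence}) is $-N^{1/2}b'(t)^2<-2M$.
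The second derivative of the right-hand side is at least $-2M$, a contradiction.
\end{proof}

\subsection{Points fixed by the identity component}

On $Z$ the action factors through a totally disconnected group, and there are no one-parameter subgroups to work with.
Here we follow the idea of \cite{GHO} and apply an injective averaging operator. Averages over compact open subgroups take the place of the heat flow.

\begin{proof}[Proof of Proposition \ref{prop: initial map}]
If $Z=\emptyset$, take $f_0=0$. Otherwise let $\Gamma=G/G_0$.
By assumption there is $u\in C(Z,I)$ such that the functions $z\mapsto u(gz)$ $(g\in\Gamma)$ separate the points of $Z$.
By (F1) and metrizability, there are compact open subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ forming a neighborhood base at the identity of $\Gamma$.
Using normalized Haar measures, define
\[ u_n(z)=\int_{\Gamma_n}u(kz)\,dk \quad (z\in Z), \]
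and extend $u_n$ to an element of $C(X,I)$ by Tietze's theorem.
Choose $\ell_n\geq1$ so that $B_{1/\ell_n}$ is compact and projects into $\Gamma_n$.
Since $u_n|_Z$ is $\Gamma_n$-invariant, (\ref{eq: inf-convolution}) shows that $R_{\ell_n}u_n=u_n$ on $Z$. Set
\[ f_0=\sum_{n=1}^\infty c_nR_{\ell_n}u_n, \quad c_n=\frac{1}{2^{n+1}\ell_n}. \]
Then $f_0\in C(X,I)$ and $L(f_0)\leq\frac12$.

Suppose that $\Phi_{f_0}(z)=\Phi_{f_0}(z')$ with $z,z'\in Z$. Fix $g\in\Gamma$, and consider the continuous function $w(h)=u(hgz)-u(hgz')$ on $\Gamma_1$.
The formula $(P_nw)(h)=\int_{\Gamma_n}w(kh)\,dk$ defines an orthogonal projection $P_n$ of $L^2(\Gamma_1)$, and
\[ \sum_n c_n(P_nw)(h)=f_0(hgz)-f_0(hgz')=0 \quad (h\in\Gamma_1). \]
Taking the inner product with $w$, we get $\sum_n c_n\|P_nw\|_{L^2}^2=0$.
So all the continuous functions $P_nw$ vanish, and $w(e)=\lim_n(P_nw)(e)=0$.
This means that $u(gz)=u(gz')$. As $g$ was arbitrary, $z=z'$.
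\end{proof}

Theorems \ref{theorem: main} and \ref{theorem: generic} are now established.

\section{Groups that are not locally compact} \label{section: failure}

In this section $G$ is a Polish group.

\subsection{A covering condition}

Consider the following property of $G$.
\begin{enumerate}
\item[$(*)$] There is $r>0$ such that for every $\varepsilon>0$ one can find $\delta>0$ with $B_\varepsilon\not\subset FB_\delta F$ for all finite sets $F\subset B_{3r}$.
\end{enumerate}
Covering conditions of this kind go back to Solecki \cite{Solecki} and Uspenskij, and were studied further by Malicki \cite{Malicki} and Rosendal \cite{Rosendal}.
The next lemma belongs to that circle of ideas; we include a proof.
The restriction $F\subset B_{3r}$ matters, because a complete group that is not locally compact can have an open subgroup whose conjugates form a neighborhood base \cite{Rosendal}.

\begin{lemma} \label{lemma: covering}
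Either assumption of Theorem \ref{theorem: failure} implies $(*)$.
\end{lemma}

\begin{proof}
Every nonempty open set contains a translate of some $B_\delta$.
So a strongly non-locally compact group satisfies $(*)$, with any $r$.

Now suppose that $d$ is complete and that $(*)$ fails. We show that $G$ is locally compact.
For each $n\geq1$, the failure of $(*)$ with $3r=2^{-n}$ gives $\varepsilon_n\in(0,2^{-n})$ such that, for every $\delta>0$, we have $B_{\varepsilon_n}\subset FB_\delta F$ for some finite $F\subset B_{2^{-n}}$.
Taking $\delta=\varepsilon_{n+1}$, we obtain finite symmetric sets $F_n\subset B_{2^{-n}}$ with
\[ B_{\varepsilon_n}\subset F_nB_{\varepsilon_{n+1}}F_n. \]
If $a_n\in F_n$ for all $n$, then $d(a_{n+1}a_n\cdots a_1,\,a_n\cdots a_1)=|a_{n+1}|\leq2^{-n-1}$.
By completeness, $a_n\cdots a_1$ converges, uniformly in $(a_n)\in\prod_nF_n$. The limits therefore form a compact set $Q\subset G$.

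For $g\in B_{\varepsilon_1}$ we can choose inductively $a_n,b_n\in F_n$ and $w_n\in B_{\varepsilon_{n+1}}$ with
\[ g=(a_n\cdots a_1)^{-1}w_n(b_n\cdots b_1). \]
Letting $n\to\infty$ gives $g\in Q^{-1}Q$. So $B_{\varepsilon_1}$ is compact.
\end{proof}

\begin{lemma} \label{lemma: displacement}
Assume $(*)$, and let $0<\varepsilon\leq r$. There is $\delta>0$ such that for every finite $S\subset G$ some $g\in B_\varepsilon$ satisfies
\[ d(s,s'g)>\delta \quad (s\in S\cap B_r,\ s'\in S). \]
\end{lemma}

\begin{proof}
Take $\delta\leq r$ as in $(*)$. Put $F=(S\cup S^{-1})\cap B_{3r}$ and choose $g\in B_\varepsilon\setminus FB_\delta F$.
Suppose that $s'g=ws$ with $s\in S\cap B_r$, $s'\in S$ and $w\in B_\delta$.
Then $s'=wsg^{-1}\in B_{3r}$, so $g=(s')^{-1}ws\in FB_\delta F$. This contradicts the choice of $g$.
\end{proof}

\subsection{Proofs of Theorem \ref{theorem: failure} and Corollary \ref{cor: dichotomy}}

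\begin{proof}[Proof of Theorem \ref{theorem: failure}]
We use only $(*)$. Let $\rho$ be a compatible metric on $Y$. For $k\geq1$ choose $\varepsilon_k\in(0,r]$ such that
\begin{equation} \label{eq: modulus of Y}
 \rho(gy,y)\leq4^{-k} \quad (g\in B_{\varepsilon_k},\ y\in Y),
\end{equation}
and let $\delta_k$ correspond to $\varepsilon_k$ in Lemma \ref{lemma: displacement}. Define
\[ d'(g,h)=\frac2r\,d(g,h)+\sum_{k=1}^\infty2^{-k}\min\left\{1,\frac{d(g,h)}{\delta_k}\right\}. \]
This is a compatible right-invariant metric. In the rest of the proof, Lipschitz constants refer to $d'$, while balls refer to $d$.
Let $X$ be the space of one-Lipschitz maps $G\to I$, and let $\Phi\colon X\to Y$ be equivariant and continuous.

Fix a dense sequence $h_1,h_2,\dots$ in $G$, and put $S_n=\{h_1,\dots,h_n\}$.
The metric $\sum_i2^{-i}|\varphi(h_i)-\psi(h_i)|$ induces the topology of the compact space $X$. By uniform continuity,
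\begin{equation} \label{eq: uniform continuity}
 \sup\{\rho(\Phi(\varphi),\Phi(\psi))\mid \varphi,\psi\in X,\ \varphi|_{S_n}=\psi|_{S_n}\}\to0 \quad (n\to\infty).
\end{equation}

\begin{claim} \label{claim: local change}
Let $c<1$. If $\varphi,\psi\in X$ are $c$-Lipschitz and coincide outside $B_r$, then $\Phi(\varphi)=\Phi(\psi)$.
\end{claim}

\begin{proof}
Take $k$ with $c+(2/3)^k\leq1$. Divide the line segment from $\varphi$ to $\psi$ into $3^k$ equal parts, and let $\alpha,\alpha'$ be consecutive division points.
They are $c$-Lipschitz, they coincide outside $B_r$, and $|\alpha-\alpha'|\leq3^{-k}$.

For each $n$, apply Lemma \ref{lemma: displacement} to $S_n$ to obtain $g_n\in B_{\varepsilon_k}$. Define
\[ \beta_n(g)=\min\left\{1,\frac{d(g,S_ng_n)}{\delta_k}\right\}, \qquad \zeta_n=(1-\beta_n)\alpha+\beta_n\alpha'. \]
The function $\beta_n$ equals $1$ on $S_n\cap B_r$ and $0$ on $S_ng_n$. It is $2^k$-Lipschitz by the definition of $d'$. Since
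\begin{align*}
 \zeta_n(g)-\zeta_n(h)={}&(1-\beta_n(g))(\alpha(g)-\alpha(h))+\beta_n(g)(\alpha'(g)-\alpha'(h))\\
 &+(\beta_n(g)-\beta_n(h))(\alpha'(h)-\alpha(h)),
\end{align*}
the Lipschitz constant of $\zeta_n$ is at most $c+2^k3^{-k}\leq1$. Thus $\zeta_n\in X$.
On $S_n$ we have both
\[ \zeta_n=\alpha' \quad\text{and}\quad \sigma^{g_n}\zeta_n=\sigma^{g_n}\alpha. \]
By equivariance and (\ref{eq: modulus of Y}),
\[ \rho(\Phi(\alpha),\Phi(\alpha'))\leq2\cdot4^{-k}+\rho(\Phi(\sigma^{g_n}\alpha),\Phi(\sigma^{g_n}\zeta_n))+\rho(\Phi(\zeta_n),\Phi(\alpha')). \]
The last two terms tend to zero as $n\to\infty$, by (\ref{eq: uniform continuity}).
Summing over the $3^k$ parts, we obtain $\rho(\Phi(\varphi),\Phi(\psi))\leq2(3/4)^k$. Now let $k\to\infty$.
\end{proof}

By equivariance, Claim \ref{claim: local change} remains true with $B_r$ replaced by any translate $B_rh$.
Let $\varphi\in X$ be $c$-Lipschitz with $\frac12\leq c<1$. Define $\varphi_0=0$ and
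\[ \varphi_j(g)=\max\{\varphi_{j-1}(g),\ \varphi(h_j)-c\,d'(g,h_j)\} \quad (j\geq1). \]
Each $\varphi_j$ is $c$-Lipschitz, satisfies $0\leq\varphi_j\leq\varphi$, and equals $\varphi$ on $S_j$.
Outside $B_rh_j$ we have $c\,d'(g,h_j)\geq1$, so $\varphi_j=\varphi_{j-1}$ there.
Hence $\Phi(\varphi_j)=\Phi(0)$ for all $j$, and $\Phi(\varphi)=\Phi(0)$ by continuity.
Every $\varphi\in X$ is the limit of $c\varphi$ as $c\uparrow1$. So $\Phi$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: dichotomy}]
Let $G$ be locally compact. Theorem \ref{theorem: main} gives (2), and also (4) if $G$ is connected.
For any $G$-space, Lemma \ref{lemma: inf-convolution} and rescaling give countably many $I$-valued continuous functions with $L\leq1$ that separate points.
They define an equivariant embedding into $\lip_1(G,I)^{\mathbb{N}}$, which proves (3).

Let $G$ be not locally compact. Theorem \ref{theorem: failure} shows that (3) fails.
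Applied to $Y=\lip_1(G,I)$, it gives a $G$-space $X\subset C(G,I)$ that does not embed in $Y$, and whose fixed point set consists of the constant functions.
So (2) and (4) fail as well.
\end{proof}

\begin{remark} \label{remark: example}
Some hypothesis beyond the failure of local compactness is necessary in Theorem \ref{theorem: failure}.
Let $G$ be the group of increasing homeomorphisms of $[0,\infty)$ that are piecewise linear on each bounded interval, with rational slopes and break points.
Let $V_n$ be the pointwise stabilizer of $[0,n]$. With these subgroups as a neighborhood base, $G$ is a totally disconnected Polish group.
It is not locally compact, since $V_{n+1}$ has infinite index in $V_n$.

Let $X$ be a $G$-space, $f\in C(X,I)$ and $n\geq1$.
For $k\geq0$ choose $w_k\in V_{n+k}$ with $w_k(n+k+1)=n+k+2$, and put $u_k=w_k\cdots w_0\in V_n$.
For $j>k$ we have $u_ju_k^{-1}\in V_{n+k+1}$. So the functions $f(u_kx)$ converge uniformly to some $f'\in C(X,I)$.
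Since $u_kV_{n+1}u_k^{-1}=V_{n+k+2}$, the limit is $V_{n+1}$-invariant, and hence $L(f')<\infty$.
Also $f'$ is uniformly close to $f$ if $n$ is large.
Thus the functions with finite $L$ are dense, and every $G$-space equivariantly embeds in $\lip_1(G,I)^{\mathbb{N}}$.
\end{remark}

\end{document}
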